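\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Moebius rigidity and non-discrete isometry groups]{Moebius rigidity of negatively curved manifolds with non-discrete isometry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Moebius rigidity problem asks whether a homeomorphism between the boundaries of two complete simply connected negatively curved manifolds $X, Y$ which preserves cross-ratios must extend to an isometry. We show that it does whenever the isometry groups of $X$ and $Y$ are cocompact and not both discrete. In particular the problem has an affirmative answer for all homogeneous manifolds of negative curvature. There is no restriction on the dimension or the pinching, and the metrics are not assumed to be close or asymptotic to each other.

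We also show that two such manifolds with non-discrete cocompact isometry groups are isometric as soon as some nonempty open subsets of their boundaries are conformally equivalent.

Both results come from a rigidity theorem for manifolds on which a nilpotent group acts simply transitively on a family of horospheres. Its proof is a non-abelian version of Herglotz--Wiechert inversion, started from the boundary at infinity.
\end{abstract}

\bigskip

\maketitle

\tableofcontents

\section{Introduction}

\medskip

This article is concerned with the extent to which a negatively curved space is determined by its boundary at infinity. By a {\it negatively curved Hadamard manifold} we mean a complete simply connected Riemannian manifold $X$, of dimension at least two, whose sectional curvatures are bounded above by a negative constant. Its boundary $\partial X$ carries a cross-ratio, and a homeomorphism between two boundaries which preserves cross-ratios is called {\it Moebius}. Isometries induce Moebius maps, and the {\it Moebius rigidity problem} asks for the converse. For maps which are equivariant under a cocompact discrete group, this is equivalent by Otal \cite{otal92} to the marked length spectrum problem of Burns and Katok \cite{burnskatok}.

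\medskip

We recall some of what is known. In the equivariant case rigidity was proved for surfaces by Otal \cite{otal90} and Croke \cite{croke}, when one manifold is symmetric by Hamenst\"adt \cite{hamenstadt} using the work of Besson--Courtois--Gallot \cite{bcg}, and for nearby metrics by Guillarmou--Lefeuvre \cite{gl}. Without equivariance, Bourdon \cite{bourdon} proved that a Moebius embedding of the boundary of a rank one symmetric space, scaled to have maximal curvature $-1$, into the boundary of a CAT(-1) space extends to an isometric embedding. Biswas proved that Moebius maps always extend to $(1,\log 2)$-quasi-isometries \cite{biswas15}, and proved local and infinitesimal rigidity for compactly supported deformations \cite{biswaslocal}. For his later work on large compactly supported deformations and on surfaces see \cite{biswascompact}, \cite{biswassurfaces}. In dimension at least three, the global results in this list require one of the spaces to be symmetric, or the two metrics to agree near infinity.

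\medskip

After the symmetric spaces, the basic examples are the homogeneous manifolds of negative curvature. By Heintze \cite{heintze} these are solvable groups $N \rtimes \R$ with left-invariant metrics, where $N$ is nilpotent. They come in continuous families and can be arbitrarily badly pinched. Coarse geometry cannot tell apart the left-invariant metrics on one such group, since by Le Donne--Pallier--Xie \cite{lpx} any two of them agree up to scale and a bounded additive error. We show that the cross-ratio does tell them apart. More generally we prove the following:

\medskip

\begin{theorem} \label{main} Let $X, Y$ be negatively curved Hadamard manifolds whose isometry groups act cocompactly. Suppose that at least one of the two groups is not discrete. Then every Moebius homeomorphism $f : \partial X \to \partial Y$ extends to an isometry $X \to Y$.
\end{theorem}

\medskip

No equivariance of $f$ is assumed. In particular, two homogeneous manifolds of negative curvature with Moebius equivalent boundaries are isometric, and the isometry group of such a manifold is the full Moebius group of its boundary. The theorem also covers the periodic, non-homogeneous perturbations of these metrics which keep the symmetry group $N \rtimes \mathbb{Z}$.

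\medskip

The main step is a result in which neither cocompactness nor a lower curvature bound is needed. We say that $X$ is {\it layered at} $\omega \in \partial X$ if a simply connected nilpotent Lie group acts on $X$ by isometries, fixing $\omega$, and simply transitively on each horosphere centred at $\omega$.

\medskip

\begin{theorem} \label{layered} Let $X, Y$ be negatively curved Hadamard manifolds, layered at $\omega$ and $\omega'$ respectively. Then every Moebius homeomorphism $f : \partial X \to \partial Y$ with $f(\omega) = \omega'$ extends to an isometry $X \to Y$.
\end{theorem}

\medskip

A layered metric has the form $dt^2 + g_t$ on $N \times \R$, where $(g_t)$ is a family of left-invariant metrics. Two such metrics need not be comparable as $t \to -\infty$. The layer-stripping method of Stefanov--Uhlmann--Vasy \cite{suv}, which starts from a boundary at finite distance, therefore does not apply directly.

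\medskip

The proof of Theorem \ref{layered} has two parts. First, a theorem of Kivioja--Le Donne \cite{kld} lets us identify the two nilpotent groups. We then show that the cross-ratio determines the {\it endpoint map}, which sends the conserved momentum of a geodesic issuing from a fixed boundary point to its other endpoint. The second part is to recover $(g_t)$ from the endpoint map. For $N = \R$ this is the classical inversion of Herglotz and Wiechert by means of Abel's integral equation. For general $N$ we do not integrate the geodesic flow. We argue by induction along a central series, and show that each new coefficient of the metric satisfies an Abel equation along one fixed family of geodesics.

\medskip

To deduce Theorem \ref{main} we show that a manifold with non-discrete cocompact isometry group is layered at some point $\omega$. If $\omega$ is not fixed by all Moebius maps, then a theorem of Caprace--Cornulier--Monod--Tessera \cite{ccmt} identifies the Moebius group with a rank one Lie group. Theorem \ref{layered} then shows that the manifold is symmetric.

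\medskip

We also prove that the conformal structure of an arbitrarily small piece of the boundary is enough:

\begin{theorem} \label{conformal} Let $X, Y$ be negatively curved Hadamard manifolds, both with non-discrete cocompact isometry groups (for instance both homogeneous). If there is a conformal homeomorphism between nonempty open subsets of $\partial X$ and $\partial Y$, then $X$ and $Y$ are isometric.
\end{theorem}

\medskip

These results do not settle the Moebius rigidity problem in general. Among cocompact manifolds they leave the case where both isometry groups are discrete, which contains the Burns--Katok problem. We also do not treat a homogeneous $X$ against a competitor $Y$ with no symmetry at all. Surjectivity of $f$ cannot be dropped: in section \ref{example} we give a Moebius embedding between boundaries of homogeneous manifolds which has no isometric extension.

\medskip

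Section 2 contains background on cross-ratios. In section 3 we construct the endpoint map and relate it to the cross-ratio, and in section 4 we invert it. Section 5 deals with cocompact groups of isometries and of Moebius maps. The theorems are proved in section 6.

\medskip

\section{Moebius maps and the punctured boundary}

\medskip

The material in this section is standard, see \cite{bourdon}, \cite{biswas15}, \cite{hp}.

\medskip

For $x \in X$ and $\xi, \eta \in \partial X$ put $\rho_x(\xi,\eta) = \exp(-(\xi|\eta)_x)$, where $(.|.)_x$ is the Gromov product. The cross-ratio
$$
[\xi \xi' \eta \eta'] = \frac{\rho_x(\xi,\eta)\rho_x(\xi',\eta')}{\rho_x(\xi,\eta')\rho_x(\xi',\eta)}
$$
does not depend on $x$. Multiplying distances by $\lambda > 0$ raises all these quantities to the power $\lambda$. When comparing finitely many manifolds we may thus rescale them by a common factor, and {\it we assume that their curvatures are at most $-1$}. Then the $\rho_x$ are metrics, the visual metrics.

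\medskip

A homeomorphism $f$ between open subsets of $\partial X$ and $\partial Y$ is {\it conformal} if at each point $\xi$ the ratio $\rho_y(f\xi,f\eta)/\rho_x(\xi,\eta)$ has a finite positive limit $df(\xi)$ as $\eta \to \xi$. A Moebius map is conformal with continuous derivative, and
\begin{equation} \label{gmvt}
\rho_y(f\xi,f\eta)^2 = df(\xi)\, df(\eta)\, \rho_x(\xi,\eta)^2 .
\end{equation}

\medskip

Fix $\omega \in \partial X$ and write $Z = \partial X - \{\omega\}$. Let $t : X \to \R$ be a {\it height function}, that is, a Busemann function for $\omega$ with the sign chosen so that it increases towards $\omega$. The geodesics ending at $\omega$ are called {\it vertical}. For $\xi \in Z$ let $\xi_t$ be the point of height $t$ on the geodesic $(\xi,\omega)$. The map $\xi \mapsto \xi_t$ is a homeomorphism from $Z$ onto a horosphere. By comparison with the hyperbolic plane, vertical projection from height $t$ up to height $t + \tau$ multiplies lengths of curves by at most $e^{-\tau}$.

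\medskip

\begin{definition} For distinct $\xi, \eta \in Z$ the renormalized distance is
$$
D(\xi,\eta) = \lim_{T \to +\infty} \left( d(\xi_{-T},\eta_{-T}) - 2T \right).
$$
We put $\rho_\omega = e^{D/2}$, extended by zero on the diagonal.
\end{definition}

\medskip

This is the parabolic visual metric of Hamenst\"adt and Hersonsky--Paulin. If $x$ has height zero, then the definition of the Gromov product gives
\begin{equation} \label{inversion}
\rho_\omega(\xi,\eta) = \frac{\rho_x(\xi,\eta)}{\rho_x(\xi,\omega)\rho_x(\eta,\omega)} .
\end{equation}

\begin{prop} \label{parabolic} The following hold:

\smallskip

\noindent (1) $\rho_\omega$ is a proper metric on $Z$ which induces its topology.

\smallskip

\noindent (2) An isometry of $X$ which fixes $\omega$ and adds $\beta$ to all heights multiplies $\rho_\omega$ by $e^\beta$.

\smallskip

\noindent (3) A homeomorphism $f : \partial X \to \partial Y$ with $f(\omega) = \omega'$ is Moebius if and only if it multiplies distances by a constant, as a map from $\rho_\omega$ to $\rho_{\omega'}$.
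\end{prop}

\medskip

\noindent{\bf Proof:} Let $x_s$ be the point of height $s$ on the ray from $x$ to $\omega$. Then $\rho_\omega$ is the limit of the metrics $e^s \rho_{x_s}$ as $s \to +\infty$, so it satisfies the triangle inequality. The rest of (1) follows from (\ref{inversion}). Part (2) is immediate from the definition, and (3) follows from (\ref{gmvt}) and (\ref{inversion}). $\diamond$

\medskip

\section{The endpoint map of a layered manifold}

\medskip

Let $N$ be a nontrivial simply connected nilpotent Lie group, with identity $e$ and Lie algebra $\nn$.

\begin{definition} A profile on $N$ is a smooth family $A = (A_t)_{t \in \R}$ of positive definite symmetric bilinear forms on $\nn^*$ whose derivative satisfies $A'_t \geq 2A_t$.
\end{definition}

We also regard $A_t$ as a linear map $\nn^* \to \nn$. Let $g_t$ be the left-invariant metric on $N$ dual to $A_t$. The profile defines the complete metric $dt^2 + g_t$ on $N \times \R$. No curvature condition is part of this definition. This matters because profiles pass to quotients of $N$, while negative curvature need not. Note that $A_t = O(e^{2t})$ as $t \to -\infty$.

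\medskip

Suppose that $X$ is layered at $\omega$ by $N$, and let $\sigma$ be a vertical geodesic parametrized by height. The map $(n,t) \mapsto n\sigma(t)$ identifies $X$ with $N \times \R$, with a metric of the form $dt^2 + g_t$. The contraction property of vertical projection says that $g'_t \leq -2g_t$, so $X$ is given by a profile. We identify $n \in N$ with the lower endpoint of the line $\{n\} \times \R$. Then $Z = N$, and $\rho_\omega$ is a left-invariant metric on $N$ inducing the manifold topology.

\medskip

Let now $A$ be any profile, and let $\gamma(s) = (n(s),t(s))$ be a unit speed geodesic. Define $m(s) \in \nn^*$ by $n^{-1}\dot n = A_t m$. Each $V \in \nn$ gives a Killing field $V^\#$, which generates left translation by $\exp(\epsilon V)$. The number
$$
\mu(V) = \langle \dot\gamma, V^\# \rangle = m(\Ad_{n^{-1}} V)
$$
is constant along $\gamma$. We call $\mu \in \nn^*$ the {\it momentum} of $\gamma$. It vanishes exactly when $\gamma$ is vertical. The geodesics of momentum $\mu$ are the solutions, for $\delta = 0$, of the system
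\begin{equation} \label{system}
\begin{gathered}
n^{-1}\dot n = A_t m, \qquad m = \mu \circ \Ad_n, \qquad \dot t = p, \\
\dot p = -\tfrac12 \left( A'_t(m,m) + \delta c'(t) \right), \qquad p^2 + A_t(m,m) + \delta c(t) = 1 .
\end{gathered}
\end{equation}
Here $c : \R \to \R$ is a smooth function with $c(t) = O(e^{2t})$ as $t \to -\infty$; we call such a function {\it admissible}. The perturbation $\delta c$ will be needed in the next section. The last equation in (\ref{system}) is preserved by the others, since $\dot m(A_t m) = m([A_t m, A_t m]) = 0$.

\medskip

\begin{lemma} \label{scattering} Let $A$ be a profile and let $c$ be admissible.

\smallskip

\noindent (1) Along a non-vertical geodesic, $t(s) = -|s| + O(1)$, and $n(s)$ has limits $n_\pm$ as $s \to \pm\infty$. The distance from $\gamma(s)$ to $(n_\pm,t(s))$ tends to zero as $s \to \pm\infty$.

\smallskip

\noindent (2) For $(\mu,\delta)$ in a neighbourhood of $(\nn^* - \{0\}) \times \{0\}$, the system (\ref{system}) has a solution, unique up to translation in $s$, with $t \to -\infty$ and $n \to e$ as $s \to -\infty$. For this solution the quantities
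$$
E_A(\mu,\delta) = \lim_{s \to +\infty} n(s), \qquad I_c(\mu,\delta) = \int_{-\infty}^{\infty} c(t(s)) \ ds
$$
exist and are $C^1$ functions of $(\mu,\delta)$.
\end{lemma}

\medskip

\noindent{\bf Proof:} (1) Since $m \neq 0$ we have $|p| < 1$ and
$$
\dot p \leq -A_t(m,m) = -(1 - p^2).
$$
Thus $p$ decreases from $1$ to $-1$, and $1 - p^2 = O(e^{-2|s|})$. This gives the estimate for $t(s)$.

Take $s$ with $p(s) < 0$. For $s' \geq s$ we have $t(s') \leq t(s)$, hence $g_{t(s)} \leq g_{t(s')}$. The $g_{t(s)}$-length of the curve $n|_{[s,\infty)}$ is therefore at most $\int_s^\infty \sqrt{1 - p^2}$, which is finite and tends to zero. This proves the assertions at $+\infty$. Those at $-\infty$ follow by reversing $\gamma$.

\smallskip

(2) Where $p \neq 0$ we may use $t$ as the independent variable, and the system becomes
$$
n^{-1}\frac{dn}{dt} = \pm \frac{A_t m}{\sqrt{1 - A_t(m,m) - \delta c(t)}}, \qquad m = \mu \circ \Ad_n .
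$$
The integral $I_c$ can be adjoined as a further unknown, with $c(t)$ as the numerator. For $(n,\mu,\delta)$ in a compact set and $t$ sufficiently negative, the right hand sides and their derivatives in $(n,\mu,\delta)$ are $O(e^{2t})$. They are thus integrable at $t = -\infty$. By Picard iteration the initial value problem at $t = -\infty$ has a unique solution, which is $C^1$ in the data. Likewise the limit at $t = -\infty$ of a solution is a $C^1$ function of its data at a sufficiently low height.

Fix $\mu_0 \neq 0$. By (1), the solution for $(\mu_0,0)$ starting from $e$ crosses a low level $t = -T$ transversally twice, once going up and once going down. The piece between the crossings is a solution of (\ref{system}) on a compact interval. It persists, with $C^1$ dependence, for $(\mu,\delta)$ near $(\mu_0,0)$. Composing the three pieces gives the result. $\diamond$

\medskip

\begin{definition} The endpoint map of the profile $A$ is the map $E_A : \nn^* - \{0\} \to N$ given by $E_A(\mu) = E_A(\mu,0)$. We also write $I_c(\mu) = I_c(\mu,0)$.
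\end{definition}

Replacing $A_t$ by $A_{t + \tau}$ does not change $E_A$. We now show that in negative curvature the endpoint map is determined by the boundary.

\medskip

\begin{prop} \label{generating} Let $X$ be a negatively curved Hadamard manifold, layered at $\omega$, with profile $A$. Then $E_A$ is a homeomorphism of $\nn^* - \{0\}$ onto $N - \{e\}$. For $n \neq e$ and $V \in \nn$,
$$
\frac{d}{d\epsilon}_{|\epsilon = 0} D(e, \exp(\epsilon V) n) = E_A^{-1}(n)(V) .
$$
\end{prop}

\medskip

\noindent{\bf Proof:} By Lemma \ref{scattering}(1), the endpoints in $\partial X$ of a non-vertical geodesic are $n_-$ and $n_+$. Any two distinct points of $Z$ are joined by exactly one geodesic, and it is not vertical. So $E_A$ is a continuous bijection onto $N - \{e\}$. It is a homeomorphism by invariance of domain.

Let $\gamma$ be the geodesic from $e$ to $n$, and let $\mu = E_A^{-1}(n)$ be its momentum. By Lemma \ref{scattering}(1), the part of $\gamma$ above height $-T$ has length $2T + D(e,n) + o(1)$. Choose a smooth function $\chi$ with $\chi = 0$ on $(-\infty,0]$ and $\chi = 1$ on $[1,\infty)$, and put
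$$
\gamma_\epsilon(s) = \exp(\epsilon \chi(s) V) \, \gamma(s) .
$$
This curve has the same heights as $\gamma$. Its ends are asymptotic, with distance tending to zero, to the vertical lines over $e$ and $\exp(\epsilon V)n$. Its speed is $1$ outside $[0,1]$, while on $[0,1]$ it is
$$
|\dot\gamma + \epsilon \chi' V^\#| = 1 + \epsilon \chi' \mu(V) + O(\epsilon^2) .
$$
Since length bounds distance from above, we get for $\epsilon$ of either sign
\begin{equation} \label{super}
D(e,\exp(\epsilon V)n) \leq D(e,n) + \epsilon \mu(V) + O(\epsilon^2) .
\end{equation}
Consider, for small $\epsilon$, the continuous function
$$
h(\epsilon) = D(e,\exp(\epsilon V)n) - \int_0^\epsilon E_A^{-1}(\exp(uV)n)(V) \ du .
$$
Applying (\ref{super}) at each point $\exp(\epsilon V)n$ gives $h(\epsilon + u) \leq h(\epsilon) + o(|u|)$ as $u \to 0$. Taking $u > 0$ shows that $h$ is nonincreasing, and taking $u < 0$ shows that it is nondecreasing. So $h$ is constant. $\diamond$

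\medskip

\section{Inversion of the endpoint map}

\medskip

The aim of this section is the following:

\begin{theorem} \label{herglotz} Let $A, B$ be profiles on $N$ with $E_A = E_B$. Then there is $\tau \in \R$ such that $B_t = A_{t + \tau}$ for all $t$.
\end{theorem}

\medskip

Since $\nn$ is nilpotent, it has a basis $e_1, \dots, e_r$ with $[\nn,e_j]$ contained in the span of $e_{j+1}, \dots, e_r$ for every $j$. Let $e^1, \dots, e^r$ be the dual basis, and let $W_k$ be the span of $e^1, \dots, e^k$. The vector $\Ad_n e_j - e_j$ lies in the span of $e_{j+1}, \dots, e_r$. Hence along any solution of (\ref{system}),
\begin{equation} \label{flag}
\mu \in W_k \quad \Longrightarrow \quad m(s) \in W_k \ \hbox{ and } \ m(s)(e_k) = \mu(e_k) \ \hbox{ for all } s .
\end{equation}
In particular $m$ is constant if $\mu = \lambda e^1$. These geodesics suffice to recover a function of the height:

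\medskip

\begin{lemma} \label{abel} Let $a(t) = A_t(e^1,e^1)$, and let $\theta : (0,\infty) \to \R$ be the inverse function of $a$. For $c$ admissible, $\lambda > 0$ and $u = \lambda^{-2}$ we have
\begin{equation} \label{abelformula}
\lambda I_c(\lambda e^1) = 2 \int_0^u \frac{c(\theta(x)) \, \theta'(x)}{\sqrt{u - x}} \ dx .
\end{equation}
This function of $u$ determines the function $(c \circ \theta)\,\theta'$. In particular, if $I_c(\lambda e^1) = 0$ for all $\lambda > 0$, then $c = 0$.
\end{lemma}

\medskip

\noindent{\bf Proof:} As $a' \geq 2a > 0$, the function $a$ is a diffeomorphism of $\R$ onto $(0,\infty)$. Along the geodesic of momentum $\lambda e^1$ we have $\dot t^2 = 1 - \lambda^2 a(t)$, so the greatest height is $\theta(u)$. Therefore
$$
I_c(\lambda e^1) = 2 \int_{-\infty}^{\theta(u)} \frac{c(t) \ dt}{\sqrt{1 - \lambda^2 a(t)}} ,
$$
and the substitution $x = a(t)$ gives (\ref{abelformula}). The function $\phi = (c \circ \theta)\,\theta'$ is continuous, and it is integrable near $0$ because $c$ is integrable near $-\infty$. By Fubini's theorem,
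$$
\int_0^w \frac{1}{\sqrt{w - u}} \int_0^u \frac{\phi(x)}{\sqrt{u - x}} \ dx \, du = \pi \int_0^w \phi(x) \ dx ,
$$
which recovers $\phi$. $\diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{herglotz}:} We use induction on $r = \dim N$.

\medskip

For $r = 1$ the function $a$ is admissible and $E_A(\lambda e^1) = \exp(\lambda I_a(\lambda e^1) e_1)$. By Lemma \ref{abel}, $E_A$ determines the function $x\theta'(x)$. It thus determines $\theta$ up to an additive constant, as required.

\medskip

Let $r \geq 2$. The subgroup $\exp(\R e_r)$ is central. Let $\overline N$ be the quotient, and identify the dual of its Lie algebra with $W_{r-1}$. The restrictions $\overline A, \overline B$ of $A, B$ to $W_{r-1}$ are profiles on $\overline N$. For $\mu \in W_{r-1}$, a solution of (\ref{system}) projects to a solution of the corresponding system on $\overline N$. Hence $E_{\overline A} = E_{\overline B}$. By induction, after translating the parameter of $B$, we may assume that $\overline A = \overline B$.

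The only entries of $A - B$ which can be nonzero are now the admissible functions
$$
c_j(t) = (A_t - B_t)(e^j,e^r), \qquad 1 \leq j \leq r .
$$
Note that $A$ and $B$ have the same geodesic heights $t(s)$ for momenta in $W_{r-1}$, so that $I_c(\mu)$ is unambiguous for such $\mu$.

\medskip

\noindent{\it Step 1: $c_j = 0$ for $j < r$.} Let $\mu \in W_{r-1} - \{0\}$. The $A$-geodesic and the $B$-geodesic of momentum $\mu$ issuing from $e$ have the same projection to $\overline N \times \R$. So they have the same $t(s)$ and, since the centre acts trivially by $\Ad$, the same $m(s) \in W_{r-1}$. Their velocities in $\nn$ differ by the central vector
$$
(A_t - B_t) m = \Big( \sum_{j < r} m(e_j) c_j(t) \Big) e_r .
$$
Thus $E_A(\mu)$ and $E_B(\mu)$ differ by the exponential of the integral of this vector. As they are equal,
\begin{equation} \label{mixed}
\int_{-\infty}^{\infty} \sum_{j < r} m(s)(e_j) \, c_j(t(s)) \ ds = 0 .
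\end{equation}
Taking $\mu = \lambda e^1$ gives $I_{c_1}(\lambda e^1) = 0$, so $c_1 = 0$ by Lemma \ref{abel}. Suppose that $1 < k < r$ and $c_1 = \dots = c_{k-1} = 0$. Take $\mu = \lambda e^1 + \epsilon e^k$. By (\ref{flag}) only the term $j = k$ survives in (\ref{mixed}), which becomes
$$
\epsilon \, I_{c_k}(\lambda e^1 + \epsilon e^k) = 0 .
$$
Dividing by $\epsilon$ and letting $\epsilon \to 0$ gives $I_{c_k}(\lambda e^1) = 0$ for all $\lambda > 0$. Hence $c_k = 0$.

\medskip

\noindent{\it Step 2: $c_r = 0$.} Write $c = c_r$. By Step 1,
$$
A_t(m,m) = B_t(m,m) + c(t)\, m(e_r)^2 .
$$
Let $\mu_\epsilon = \lambda e^1 + \epsilon e^r$, and let $(n,t,p)$ be the $A$-geodesic of momentum $\mu_\epsilon$ issuing from $e$. Along it $m(e_r) = \epsilon$, so $n^{-1}\dot n = B_t m + \epsilon c(t) e_r$. Define $\tilde n(s)$ by
$$
n(s) = \tilde n(s) \exp\Big( \epsilon \int_{-\infty}^s c(t(s')) \ ds' \ e_r \Big) .
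$$
Since $e_r$ is central, $\Ad_{\tilde n} = \Ad_n$ and $\tilde n^{-1} \dot{\tilde n} = B_t m$. Therefore $(\tilde n,t,p)$ solves (\ref{system}) for the profile $B$, with momentum $\mu_\epsilon$ and $\delta = \epsilon^2$. Applying Lemma \ref{scattering}(2) to $B$, we obtain for small $\epsilon$
$$
E_B(\mu_\epsilon,0) = E_A(\mu_\epsilon) = E_B(\mu_\epsilon,\epsilon^2) \exp\left( \epsilon I_c(\mu_\epsilon,\epsilon^2) \, e_r \right) .
$$
The map $E_B$ is $C^1$ in $(\mu,\delta)$, so $E_B(\mu_\epsilon,\epsilon^2)^{-1} E_B(\mu_\epsilon,0)$ is within $O(\epsilon^2)$ of the identity. Hence $I_c(\mu_\epsilon,\epsilon^2) = O(\epsilon)$. Letting $\epsilon \to 0$ gives $I_c(\lambda e^1) = 0$ for all $\lambda > 0$. By Lemma \ref{abel}, $c = 0$, and so $A = B$. $\diamond$

\medskip

\section{Cocompact groups of isometries and of Moebius maps}

\medskip

The arguments in this section are variants of familiar ones, in the spirit of \cite{heintze} and \cite{ccmt}. We include them in the form we need.

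\medskip

Recall that $\Isom(X)$ is a Lie group acting properly on $X$. The limit set $\Lambda(H) \subset \partial X$ of a closed subgroup $H$ is nonempty if $H$ is noncompact, and is all of $\partial X$ if $H$ is cocompact. It is contained in every closed $H$-invariant subset of $\partial X$ with at least two points. A closed subgroup fixing three boundary points is compact. A noncompact closed amenable subgroup preserves a point or a pair of points in $\partial X$.

\medskip

\begin{lemma} \label{focal} If $G = \Isom(X)$ is cocompact and not discrete, then the stabilizer $G_\omega$ of some $\omega \in \partial X$ acts cocompactly on $X$.
\end{lemma}

\medskip

\noindent{\bf Proof:} This is clear if $G$ has a finite orbit in $\partial X$, so we assume that it has none.

Suppose that the identity component $G^\circ \neq 1$ were compact. Its fixed set in $X$ would be a nonempty $G$-invariant totally geodesic submanifold. The boundary of this submanifold would contain $\Lambda(G) = \partial X$, so it would be all of $X$, which is absurd. Thus $\Lambda(G^\circ)$ is nonempty. It is $G$-invariant, hence infinite, hence equal to $\partial X$. The set of fixed points of $G^\circ$ in $\partial X$ is $G$-invariant and has at most two points, so it is empty.

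Like every connected Lie group, $G^\circ$ has a closed cocompact amenable subgroup $P$, namely the inverse image of a minimal parabolic subgroup of its adjoint semisimple quotient. After passing to a subgroup of index at most two, $P$ fixes some $\omega \in \partial X$. The orbit $G^\circ \omega$ is then compact and has more than one point. It therefore contains $\Lambda(G^\circ) = \partial X$. So $G/G_\omega \cong \partial X$ is compact. $\diamond$

\medskip

\begin{lemma} \label{contraction} Let $H$ be a closed subgroup of $\Isom(X)$ which acts cocompactly and fixes $\omega \in \partial X$. Then $X$ is layered at $\omega$ by a subgroup $N \subset H$. Moreover $N$ is normalized by an element $\alpha \in H$ which lowers all heights by a positive constant.
\end{lemma}

\medskip

\noindent{\bf Proof:} Each $h \in H$ adds a constant $\beta(h)$ to all heights, and $\beta : H \to \R$ is a continuous homomorphism. By cocompactness there is $\alpha \in H$ with $\beta(\alpha) < 0$. By Proposition \ref{parabolic}, $\alpha$ is a contraction of $(Z,\rho_\omega)$, so it has a fixed point $o \in Z$. Let $H_1 = \ker \beta$, and let $H_o$ be the stabilizer of $o$.

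We first show that $H_1$ is transitive on $Z$. For $h \in H$, the elements $h_j = \alpha^j h \alpha^{-j}$ satisfy $\beta(h_j) = \beta(h)$ and $h_j o \to o$ as $j \to +\infty$. They move the point $o_0 \in X$ a bounded distance, so a subsequence converges to an element of $H_o$ with the same value of $\beta$. Hence $H = H_1 H_o$ and $Ho = H_1 o$. This orbit is closed in $Z$, because $H_1$ acts properly on a horosphere.

It is also dense. Given $\xi \in Z$, choose $k_j \in H$ with $d(k_j o_0,\xi_{-j})$ bounded. Then $d((k_j o)_{-j},\xi_{-j})$ is bounded too. By the triangle inequality
$$
D(k_j o,\xi) \leq d((k_j o)_{-j},\xi_{-j}) - 2j
$$
whenever $k_j o \neq \xi$, so $k_j o \to \xi$.

Thus $Z = H_1/K$, where $K = H_1 \cap H_o$ is compact. The horospheres are orbits of $H_1$, hence are smooth. Let $\mathfrak h_1$ and $\mathfrak k$ be the Lie algebras of $H_1$ and $K$. Identify $Z$ with the horosphere of height zero. Then $\alpha$ acts on it as an isometry onto a lower horosphere followed by vertical projection upwards. So the eigenvalues of $\Ad_\alpha$ on $\mathfrak h_1/\mathfrak k = T_o Z$ have modulus less than one.

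The group $K$ fixes the line $(o,\omega)$ pointwise. It acts faithfully and orthogonally on the space of parallel vector fields along this line, and $\alpha$ also acts orthogonally on that space. So the eigenvalues of $\Ad_\alpha$ on $\mathfrak k$ have modulus one.

Let $\nn \subset \mathfrak h_1$ be the real subspace corresponding to the eigenvalues of modulus less than one. It is complementary to $\mathfrak k$. Since eigenvalues multiply under brackets, it is a nilpotent subalgebra. The associated connected subgroup $N$ is normalized by $\alpha$. The orbit $No$ is an $\alpha$-invariant neighbourhood of $o$, and so it is all of $Z$. The orbit map $N \to Z$ is then a covering of a manifold homeomorphic to Euclidean space, hence a diffeomorphism. $\diamond$

\medskip

Let $\GG$ be the group of Moebius homeomorphisms of $\partial X$, with the topology of uniform convergence. Let $\Theta$ be the space of triples of distinct points of $\partial X$.

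Suppose that $g \in \GG$ sends a triple in a given compact subset of $\Theta$ to another triple in that subset. Formula (\ref{gmvt}) bounds $dg$ above and below at the three points, and then bounds $dg$ above everywhere. The same holds for $g^{-1}$. By Arzel\`a--Ascoli, $\GG$ is therefore locally compact and acts properly on $\Theta$. The group $\Isom(X)$ is a closed subgroup of $\GG$. A group of isometries acts cocompactly on $X$ if and only if it acts cocompactly on $\Theta$.

\medskip

We use the following result, which is Theorem D of \cite{ccmt}:

\begin{theorem} \label{ccmt} \cite{ccmt} Let $G$ be a non-amenable Gromov hyperbolic locally compact group with a closed cocompact amenable subgroup. Then $G$ has a maximal compact normal subgroup $W$, and one of the following holds. Either $G/W$ is the group of isometries, or of orientation preserving isometries, of a rank one symmetric space of noncompact type; or $G/W$ acts properly and cocompactly on a locally finite non-elementary tree.
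\end{theorem}

\medskip

\begin{prop} \label{rankone} Let $X, H, \omega$ be as in Lemma \ref{contraction}, and suppose that $\GG$ does not fix $\omega$. Then there are a rank one symmetric space $X_0$, with a suitably scaled metric, and a Moebius homeomorphism $h : \partial X_0 \to \partial X$, such that $h^{-1} \GG h \subset \Isom(X_0)$.
\end{prop}

\medskip

\noindent{\bf Proof:} Let $S$ be the closure of the group generated by $N$ and $\alpha$. It is solvable, hence amenable. It acts cocompactly on $X$, so it is cocompact in $\GG$.

By \cite{biswas15} every element of $\GG$ extends to a $(1,\log 2)$-quasi-isometry of $X$. Such an extension is unique up to a uniformly bounded error. This gives a proper cobounded quasi-action of $\GG$ on $X$. Hence $\GG$ is a hyperbolic locally compact group whose boundary is equivariantly identified with $\partial X$.

The only $N$-invariant probability measure on $\partial X$ is the point mass at $\omega$. So $\GG$ preserves no probability measure, and is not amenable. A compact normal subgroup of a hyperbolic group acts trivially on its boundary, so here it is trivial. Since $\partial X$ is connected, the tree case of Theorem \ref{ccmt} does not occur. We obtain a symmetric space $X_0$, an identification of $\GG$ with a subgroup of finite index in $\Isom(X_0)$, and an equivariant homeomorphism $h : \partial X_0 \to \partial X$. It remains to compare cross-ratios. We use $h$ to identify the two boundaries.

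\medskip

Let $K \subset \GG^\circ$ be the stabilizer of a point $x_0 \in X_0$, and let $\rho_0 = \rho_{x_0}$. Take a visual metric $\rho_x$ of $X$ and define
$$
\rho(\xi,\eta) = \exp \int_K \log \rho_x(k\xi,k\eta) \ dk .
$$
By (\ref{gmvt}), $\rho(\xi,\eta) = \psi(\xi)\psi(\eta)\rho_x(\xi,\eta)$ for a continuous positive function $\psi$. So $\rho$ defines the cross-ratio of $X$, and it is $K$-invariant. For $g \in \GG^\circ$ we have
$$
\rho(g\xi,g\eta)^2 = j(g,\xi) \, j(g,\eta) \, \rho(\xi,\eta)^2 ,
$$
where $j$ is a continuous positive cocycle equal to $1$ on $K$. Let $j_0$ be the analogous cocycle for $\rho_0$.

On the stabilizer $P$ of $\omega$ in $\GG^\circ$, the functions $\log j(.,\omega)$ and $\log j_0(.,\omega)$ are continuous homomorphisms to $\R$, and the second is nonzero. By the Langlands decomposition of $P$, such homomorphisms form a one-dimensional space. So $j(.,\omega) = j_0(.,\omega)^\kappa$ on $P$ for some real $\kappa$. Given $g$ and $\xi$, write $\xi = k\omega$ and $gk = k'q$ with $k, k' \in K$ and $q \in P$. Then $j(g,\xi) = j(q,\omega)$, and similarly for $j_0$. Hence $j = j_0^\kappa$ everywhere.

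It follows that $\rho/\rho_0^\kappa$ is invariant under $\GG^\circ$. This group is transitive on pairs of distinct boundary points, so $\rho/\rho_0^\kappa$ is constant. Both $\rho$ and $\rho_0$ tend to zero at the diagonal, so $\kappa > 0$. After multiplying the distances of $X_0$ by $\kappa$, the map $h$ is Moebius. $\diamond$

\medskip

\section{Proofs of theorems}

\medskip

\subsection{Layered manifolds}

\medskip

\noindent{\bf Proof of Theorem \ref{layered}:} Write $X = N \times \R$ and $Y = N' \times \R$ as in section 3. By Proposition \ref{parabolic}, after multiplying $\rho_{\omega'}$ by a constant, $f$ is an isometry $(N,\rho_\omega) \to (N',\rho_{\omega'})$.

Kivioja and Le Donne \cite[Theorem 1.2]{kld} proved that an isometry between connected nilpotent Lie groups, with left-invariant distances inducing the manifold topologies, is a group isomorphism followed by a left translation. Pulling back the metric of $Y$ by $(n,t) \mapsto (f(n),t)$, we may therefore assume that $N' = N$ and that $f$ is the identity.

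Now $X$ and $Y$ are given by profiles $A$ and $B$ on $N$, and their renormalized distances differ by a constant. Proposition \ref{generating} gives $E_A = E_B$. By Theorem \ref{herglotz}, $B_t = A_{t + \tau}$ for some $\tau$. The map $(n,t) \mapsto (n,t - \tau)$ is then an isometry $X \to Y$ extending $f$. $\diamond$

\medskip

\subsection{Cocompact manifolds}

\medskip

\noindent{\bf Proof of Theorem \ref{main}:} Replacing $f$ by its inverse if necessary, we may assume that $\Isom(X)$ is not discrete. By Lemmas \ref{focal} and \ref{contraction}, $X$ is layered at a point $\omega$ whose stabilizer is cocompact. Let $\GG$ be the Moebius group of $\partial X$. It contains $f^{-1}\Isom(Y)f$.

\medskip

Suppose first that $\GG$ fixes $\omega$. Then $\Isom(Y)$ fixes $f(\omega)$. By Lemma \ref{contraction}, $Y$ is layered at $f(\omega)$, and Theorem \ref{layered} shows that $f$ extends to an isometry.

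\medskip

Suppose next that $\GG$ does not fix $\omega$. Let $h : \partial X_0 \to \partial X$ be given by Proposition \ref{rankone}. By the Iwasawa decomposition, $X_0$ is layered at every boundary point. So $h$ extends to an isometry by Theorem \ref{layered}. Thus $X$ is symmetric and $\GG = \Isom(X)$.

If $\Isom(Y)$ is not discrete, then $Y$ is layered at some $\omega'$ by Lemmas \ref{focal} and \ref{contraction}. As $X$ is layered at $f^{-1}(\omega')$, Theorem \ref{layered} again applies to $f$.

It remains to exclude the case where $\Isom(Y)$ is discrete. In that case $f^{-1}\Isom(Y)f$ acts properly discontinuously and cocompactly on $\Theta$, so it is a cocompact lattice in $\Isom(X)$. By Selberg's lemma it has a torsion-free subgroup $\Gamma$ of finite index. The translation length of a hyperbolic isometry is the logarithm of its derivative at its repelling fixed point, and this is unchanged under conjugation by $f$. Hence the closed manifolds $X/\Gamma$ and $Y/\Gamma$ have the same marked length spectrum.

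A closed negatively curved manifold with the marked length spectrum of a negatively curved locally symmetric manifold is isometric to it. This is due to Otal and Croke \cite{otal90}, \cite{croke} in dimension two, and to Hamenst\"adt \cite{hamenstadt} in higher dimensions. So $Y$ is symmetric, contradicting the discreteness of $\Isom(Y)$. $\diamond$

\medskip

\subsection{Conformal maps}

\medskip

\noindent{\bf Proof of Theorem \ref{conformal}:} By Lemmas \ref{focal} and \ref{contraction}, $X$ and $Y$ are layered at points $\omega$ and $\omega'$, with groups $N$ and $N'$. Each of the spaces $(N,\rho_\omega)$ and $(N',\rho_{\omega'})$ has a transitive group of isometries and a similarity of ratio different from one.

Let $f : U \to V$ be the conformal homeomorphism. Shrinking $U$, we may assume that $U \subset N$ and $V \subset N'$. For distinct $\xi, \eta \in U$ put
$$
q(\xi,\eta) = \frac{\rho_{\omega'}(f\xi,f\eta)}{\rho_\omega(\xi,\eta)} .
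$$
By (\ref{inversion}), $q(\xi,\eta)$ has a finite positive limit as $\eta \to \xi$.

Fix $\epsilon > 0$. Let $U_k$ be the set of $\xi \in U$ such that $q(\xi,\eta) \leq (1 + \epsilon) q(\xi,\eta')$ for all $\eta, \eta' \in U - \{\xi\}$ at distance less than $1/k$ from $\xi$. The sets $U_k$ are closed in $U$ and cover it. By Baire's theorem one of them contains a ball $U'$ of diameter less than $1/k$. Take pairs $\xi \neq \eta$ and $\xi' \neq \eta'$ in $U'$. Comparing both with the pair $(\xi,\xi')$, or directly if $\xi = \xi'$, gives
$$
q(\xi,\eta) \leq (1 + \epsilon)^2 q(\xi',\eta') .
$$

Now take $\epsilon = 1/i$, and compose $f|_{U'}$ on both sides with suitable similarities. We obtain maps $f_i$ from the ball of radius $i$ about $e$ in $N$ into $N'$, sending $e$ to the identity. Each $f_i$ multiplies all distances by factors in $[\lambda_i, (1 + 1/i)^2 \lambda_i]$, where the $\lambda_i$ lie in a fixed compact subset of $(0,\infty)$.

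By Arzel\`a--Ascoli a subsequence converges to a map $f_\infty : N \to N'$ which multiplies distances by a constant. The image is closed by completeness. It is open by invariance of domain, since $\dim N = \dim N'$. So $f_\infty$ is onto. By Proposition \ref{parabolic}, it extends to a Moebius homeomorphism sending $\omega$ to $\omega'$. By Theorem \ref{layered}, $X$ and $Y$ are isometric. $\diamond$

\medskip

\subsection{An embedding with no isometric extension} \label{example}

\medskip

Let $Y = \R^2 \times \R$ with the metric
$$
dt^2 + |e^{-tJ} dx|^2, \qquad J = \begin{pmatrix} 1 & \epsilon \\ 0 & 1 \end{pmatrix}, \qquad \epsilon \neq 0 .
$$
The translations of $\R^2$ and the maps $(x,t) \mapsto (e^{sJ}x, t + s)$ are isometries, so $Y$ is homogeneous. Its curvatures tend uniformly to $-1$ as $\epsilon \to 0$. For small $\epsilon$ it is thus negatively curved, and layered at the upper endpoint $\omega$ of the vertical lines.

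The first coordinate vector $e_1$ satisfies $e^{sJ}e_1 = e^s e_1$. Hence $D(ue_1,ve_1) = 2\log|u - v| + C$ for a constant $C$. It follows that $u \mapsto ue_1$, $\infty \mapsto \omega$ is a Moebius embedding of the boundary of the hyperbolic plane into $\partial Y$.

The image of an isometric extension would be totally geodesic. It would also be the union of the vertical lines over $\R e_1$, which is the plane $\{x_2 = 0\}$. But at $t = 0$ we have
$$
\nabla_{\partial_1} \partial_t = -\partial_1 - \frac{\epsilon}{2}\, \partial_2 ,
$$
so this plane is not totally geodesic. Thus Theorems \ref{main} and \ref{layered} fail for embeddings, and the curvature normalization in Bourdon's theorem cannot be omitted.

\medskip

\end{document}
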